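\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cut}[1]{\lVert #1\rVert_{\square}}

\title[Oscillators on dense random graphs: a short proof]{A Short Proof of the Law of Large Numbers\\ for Oscillators on Dense Random Graphs}
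\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bet, Coppini and Nardi proved that the empirical measure of a system of noisy oscillators converges whenever the underlying graphs converge in probability to a possibly random graphon. We give a short, self-contained proof. It rests on one Gronwall estimate, which compares the particles on a fixed graph directly with the non-linear process of a fixed graphon. The error is at most a constant times $\delta_\square+n^{-1/2}$, where $\delta_\square$ is the cut-distance. The same estimate shows that the limit is a continuous function of the unlabeled graphon. The interaction only has to be Lipschitz, and the edge weights may be arbitrary real numbers.
\end{abstract}

\maketitle

\section{Introduction and Organization}

On the complete graph, the Law of Large Numbers for weakly interacting diffusions has a very short proof: drive each particle and a copy of the limit process with the same noise, and apply Gronwall's lemma \cite{Szn}. Bet, Coppini and Nardi \cite{BCN} established the Law of Large Numbers for oscillators on any graph sequence that converges in probability to a graphon. Their graphon may be random and has no regularity, so that all exchangeable random graphs are covered.

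The proofs we know in this setting are considerably longer than the classical one, for three reasons. The cut-norm controls the graph only against products $f(x)g(y)$, and the interaction $\Gamma(\theta,\psi)$ is not a product. The vertices carry no labels, so they must be matched with points of the graphon. Finally, a separate stability theorem is needed for the limit equation. Our aim is to show that each of these points can be settled in a few lines, so that the classical argument proves the whole theorem of \cite{BCN}.

\subsection{Three observations}

The first is that the fundamental theorem of calculus separates variables. The formula
\[
\Gamma(\theta,\psi)=\Gamma(0,\psi)+\int_0^{2\pi}\ind_{\{u\le\theta\}}\,\partial_1\Gamma(u,\psi)\,\dd u,\qquad 0\le\theta<2\pi,
\]
writes any Lipschitz interaction as a mixture of bounded products, with no series to sum and no approximation error.

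The second is that a particle does not need a single label. A relabeling in the definition of the cut-distance splits $[0,1]$ into $n$ sets of measure $1/n$, one for each vertex. We couple particle $i$ at once with the limit processes of \emph{all} the labels in its set, by giving them its initial condition and its noise. The graphon is thus never sampled, discretized or smoothed in the coupling.

The third is that stability comes for free. The resulting estimate holds for every pair consisting of a weighted graph and a graphon. Comparing two graphons with the same graph shows that their limits are close.

\subsection{Organization}
Section \ref{s:setting} fixes the notation. Section \ref{s:results} states the results and compares the argument with earlier ones. The limit process is constructed in Section \ref{s:nonlin}, and the Law of Large Numbers is proved in Section \ref{s:proof}. These two sections use only textbook analysis and probability.

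\section{Setting and notations}\label{s:setting}

Fix $T>0$, and let $I=[0,1]$ and $\T=\R/2\pi\Z$. The spaces $\cC=C([0,T],\R)$ and $\cC_\T=C([0,T],\T)$ carry the uniform distance. Functions on $\T$ are regarded as periodic functions on $\R$. We solve all equations in $\cC$, and reduce modulo $2\pi$ when taking laws and empirical measures. We write $\langle\nu,f\rangle=\int f\,\dd\nu$, and $\nu_t$ for the marginal at time $t$ of $\nu\in\cP(\cC_\T)$. Maps on $I$ and $I^2$ are taken to be Borel.

As in \cite{BCN}, the underlying probability is a product $\bP\times\bbP$. The factor $\bP$ governs the initial conditions and the noise, and $\bbP$ governs the graphs and their limit. The corresponding expectations are $\bE$ and $\bbE$.

\subsection{Distance between probability measures}
Let $\Lip$ be the set of $1$-Lipschitz functions from $\cC_\T$ to $[0,1]$. Enumerate as $f_1,f_2,\dots\in\Lip$ the functions $\min\{1/m,\operatorname{dist}(\cdot,G^c)\}$, where $m\in\N$ and $G$ is a finite union of sets from a countable base of $\cC_\T$. Multiplied by $m$, these functions increase to $\ind_G$. By the portmanteau theorem,
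\begin{equation}\label{e:D}
D(\nu,\nu'):=\sum_{k\ge1}2^{-k}\,|\langle\nu-\nu',f_k\rangle|\le 1
\end{equation}
is therefore a metric for weak convergence on $\cP(\cC_\T)$. Convergence in probability does not depend on the choice of such a metric, since it is characterized by almost sure convergence along subsequences.

\subsection{Graphs and graphons}
We follow \cite{Lov}. Let $\cW_0$ be the set of symmetric functions $W:I^2\to[0,1]$. For bounded $K:I^2\to\R$, the cut-norm is $\cut{K}=\sup_{A,B\subset I}|\int_{A\times B}K|$. For every bounded $g:I\to\R$,
\begin{equation}\label{e:cut}
\int_I\Big|\int_I K(x,y)g(y)\,\dd y\Big|\,\dd x\le 4\,\|g\|_\infty\cut{K}.
\end{equation}
Indeed, take $\|g\|_\infty=1$. The left side equals $\iint K(x,y)f(x)g(y)\,\dd x\,\dd y$ for some $f$ with values $\pm1$, and each of $f^\pm,g^\pm$ is an average of indicators, by the formula $h=\int_0^1\ind_{\{h>r\}}\dd r$.

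Let $S_I$ be the group of invertible measure-preserving maps of $I$, and put $K^\varphi(x,y)=K(\varphi(x),\varphi(y))$. The cut-distance is the pseudometric
\[
\delta_\square(K,W)=\inf_{\varphi\in S_I}\cut{K^\varphi-W}.
\]
Identifying elements of $\cW_0$ at distance zero gives the space $\widetilde\cW_0$ of unlabeled graphons. Let $I_1,\dots,I_n$ be the partition of $I$ into consecutive intervals of length $1/n$. For a real $n\times n$ matrix $\xi$, let $W_\xi$ be equal to $\xi_{ij}$ on $I_i\times I_j$, and put $\delta_\square(\xi,W)=\delta_\square(W_\xi,W)$. A graph is identified with its adjacency matrix.

\section{The Models and Main Results}\label{s:results}

\subsection{The models}
Let $F:\T\to\R$ and $\Gamma:\T^2\to\R$ be Lipschitz. Choose $L>0$ that bounds $|F|$, $|\Gamma|$, the Lipschitz constant of $F$, and the Lipschitz constant of $\Gamma$ in each variable. Let $\{\theta^i_0\}_{i\in\N}$ be IID with law $\bar\mu_0\in\cP(\T)$, represented in $[0,2\pi)$. Let $\{B^i\}_{i\in\N}$ be independent Brownian motions, independent of the initial conditions. The \emph{inputs} $Z^i=\theta^i_0+B^i$ are IID elements of $\cC$, and we call their law $\gamma$.

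\subsubsection{The particle system}
Given a real $n\times n$ matrix $\xi$, the oscillators solve
\begin{equation}\label{e:particles}
\theta^{i,n}_t=Z^i_t+\int_0^t\Big[F(\theta^{i,n}_s)+\frac1n\sum_{j=1}^n\xi_{ij}\,\Gamma(\theta^{i,n}_s,\theta^{j,n}_s)\Big]\dd s,\qquad 1\le i\le n.
\end{equation}
By the Cauchy--Lipschitz theorem the solution exists, is unique, and is continuous in $(\xi,Z^1,\dots,Z^n)$. Its empirical measure is $\mu^n=\frac1n\sum_{i}\delta_{\theta^{i,n}}\in\cP(\cC_\T)$.

\subsubsection{The non-linear process}
Let $W\in\cW_0$. Let $U$ be uniform on $I$, and let $Z$ be an input with law $\gamma$, independent of $U$. The limit equation is
\begin{equation}\label{e:nonlin}
\theta_t=Z_t+\int_0^t\Big[F(\theta_s)+\int_I W(U,y)\,\langle\mu^y_s,\Gamma(\theta_s,\cdot)\rangle\,\dd y\Big]\dd s,\qquad \mu^y=\cL(\theta\mid U=y).
\end{equation}

\begin{thm}\label{t:nonlin}
Equation \eqref{e:nonlin} has a pathwise unique solution. Its law $\bar\mu^W=\int_I\mu^x\,\dd x$ is a weak solution, started from $\bar\mu_0$, of
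\begin{equation}\label{e:pde}
\partial_t\bar\mu_t=\tfrac12\partial_\theta^2\bar\mu_t-\partial_\theta[F\bar\mu_t]-\partial_\theta\Big[\iint_{I^2}W(x,y)\,\mu^x_t(\theta)\,\langle\mu^y_t,\Gamma(\theta,\cdot)\rangle\,\dd y\,\dd x\Big].
\end{equation}
\end{thm}

\subsection{Main result}

\begin{thm}\label{t:main}
The law $\bar\mu^W$ depends only on the class of $W$ in $\widetilde\cW_0$, and
\begin{equation}\label{e:stab}
D(\bar\mu^W,\bar\mu^V)\le C\,\delta_\square(W,V),\qquad C:=1+32LTe^{3LT}.
\end{equation}
Let $\{\xi^{(n)}\}_{n\in\N}$ be random real $n\times n$ matrices, independent of the inputs. Suppose that $\delta_\square(\xi^{(n)},W)\to0$ in $\bbP$-probability for a random element $W$ of $\widetilde\cW_0$. Then the empirical measure of \eqref{e:particles} with $\xi=\xi^{(n)}$ satisfies
\[
\mu^n\longrightarrow\bar\mu^W\quad\text{in }\cP(\cC_\T),\text{ in }\bP\times\bbP\text{-probability}.
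\]
The limit is a measurable function of $W$ alone, and each of its realizations solves \eqref{e:pde} with the corresponding realization of $W$.
\end{thm}

This contains the main theorem of \cite[Theorem 3.3]{BCN}, which is stated for adjacency matrices and assumes in addition that $\Gamma\in C^{1+\varepsilon}$. For adjacency matrices $\delta_\square\le1$, so the hypothesis on the graphs is equivalent to $\bbE[\delta_\square(\xi^{(n)},W)]\to0$. We deduce Theorem \ref{t:main} from one estimate, in which neither the graph nor the graphon is random.

\begin{prop}\label{p:key}
For every $n$, every real $n\times n$ matrix $\xi$, every $W\in\cW_0$ and every $f\in\Lip$,
\begin{equation}\label{e:key}
\bE\,\big|\langle\mu^n-\bar\mu^W,f\rangle\big|\le C\big(\delta_\square(\xi,W)+n^{-1/2}\big).
\end{equation}
\end{prop}

\begin{rem}
The constant does not depend on the size of the entries of $\xi$. Of the graphon, the proofs use only that $|W|\le1$. A kernel bounded by $M$ is covered by replacing $(\xi,W,\Gamma)$ with $(\xi/M,W/M,M\Gamma)$.
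\end{rem}

\subsection{Comparison with the existing literature}

In \cite{BCN} the particles are coupled with copies of \eqref{e:nonlin} carrying IID labels $U_i$. The graph must then be compared with the sampled matrix $W(U_i,U_j)$. This calls on two theorems of graph limit theory: sampled graphs converge to their graphon, and the cut-distance is asymptotically attained by vertex permutations. Variables are separated by Fourier series, which is the reason for the assumption $\Gamma\in C^{1+\varepsilon}$. The dependence of the limit on $W$ is handled by separate stability estimates.

The other closest work is that of Bayraktar, Chakraborty and Wu \cite{BCW}. They couple particle $i$ with the label $i/n$, and separate variables by truncation and polynomial approximation. They first treat graphons with some continuity, and reach general graphons through a stability theorem. The passage from the cut-norm to the cut-distance relies on \cite[Theorem 11.59]{Lov}.

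A third route first replaces the particles by independent ones on the same finite graph, as in Jabin, Poyato and Soler \cite{JPS}, and then proves stability of the limit equation. Estimates of this kind in cut-type distances are given in \cite{APP}, through the Fourier transform of the interaction, and in \cite{CP}, for evolving weights. Zhou \cite{Zhou} works on the circle with $\Gamma\in W^{2,\infty}$ and obtains convergence in a different topology, by means of observables built from homomorphism densities. These works, like \cite{BCW}, cover models or data that we do not consider. In particular, our separation of variables uses that the state space is one-dimensional.

The proof below has one coupling and one use of Gronwall's lemma. It needs no intermediate particle system, no approximation of $\Gamma$, and none of the graph limit theorems just mentioned. Its ingredients are not ours. Synchronous coupling is classical \cite{Szn}. Viewing a system on a graph as a step function on $I$ is standard, see Medvedev \cite{Med}. Oliveira and Reis \cite{OR} identified the $\ell^\infty\to\ell^1$ norm, which is equivalent to the cut-norm, as the right one for comparing diffusions on graphs, including sparse graphs with large weights. Solving the limit equation path by path goes back to Tanaka \cite{Tan}, and was developed for networks by Chaintron and Diez \cite{CD}. Lemma \ref{l:ftc} is a form of the embedding $W^{1,1}(\T)\subset L^\infty(\T)$. What we contribute is the direct argument formed by the three observations of the introduction, which we have not seen elsewhere.

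\subsection{Application to exchangeable graphs}
If $\{\xi_{ij}\}_{i,j\in\N}$ is an exchangeable random graph, then its restrictions to $\{1,\dots,n\}$ converge almost surely in cut-distance to a random $W\in\widetilde\cW_0$ \cite[Theorem 5.3]{DJ}. Theorem \ref{t:main} thus gives the following result of \cite{BCN}, now for every Lipschitz $\Gamma$.

\begin{cor}
On an exchangeable random graph that is independent of the inputs, $\mu^n\to\bar\mu^W$ in probability.
\end{cor}

\subsection{An example on the independence hypothesis}
A comment following the main theorem in the arXiv version of \cite{BCN} suggests that the initial conditions may depend on the graphs when $W$ is deterministic. The comment is not part of that theorem, and it does not hold in general.

Take $F=0$, $\Gamma=1$ and $\bar\mu_0=\frac12(\delta_0+\delta_\pi)$, and join two distinct vertices exactly when both particles start at $0$. The graphs converge to $W=\ind_{[0,1/2]^2}$. Particles started at $0$ have asymptotic drift $1/2$, and the others have none. Hence
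\[
\int_\T e^{\mathrm{i}\theta}\,\mu^n_t(\dd\theta)\longrightarrow\tfrac12e^{-t/2}\big(e^{\mathrm{i}t/2}-1\big),
\]
which is nonzero for $0<t<4\pi$. On the other hand, the solution of \eqref{e:nonlin} is $\theta_t=\theta_0+\frac t2\ind_{\{U\le1/2\}}+B_t$ with independent summands, so $\int_\T e^{\mathrm{i}\theta}\,\bar\mu^W_t(\dd\theta)=0$.

\section{The non-linear process}\label{s:nonlin}

We construct the solution as a deterministic function $\Theta$ of the label and the input.

\begin{proof}[Proof of Theorem \ref{t:nonlin}]
Let $\cX$ be the set of Borel maps $\Theta:I\times\cC\to\cC$ such that $\Theta_t(x,z)-z_t$ is bounded in $(t,x,z)$. It is complete for the metric
\[
\rho(\Theta,\Theta')=\sup_{t,x,z}e^{-6Lt}\,|\Theta_t(x,z)-\Theta'_t(x,z)|.
\]
Define $\Phi:\cX\to\cX$ by
\[
\Phi(\Theta)_t(x,z)=z_t+\int_0^t\Big[F(\Theta_s(x,z))+\int_I\int_\cC W(x,y)\,\Gamma\big(\Theta_s(x,z),\Theta_s(y,z')\big)\,\gamma(\dd z')\,\dd y\Big]\dd s .
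\]
The brackets for $\Theta$ and $\Theta'$ differ by at most $3Le^{6Ls}\rho(\Theta,\Theta')$. So $\Phi$ contracts $\rho$ by a factor $1/2$ and has a unique fixed point $\Theta$. The value $\Theta_t(x,z)$ depends only on $x$ and $z|_{[0,t]}$, because this is true of the iterates of $\Phi$ started from $(x,z)\mapsto z$.

Put $\mu^x=\cL(\Theta(x,Z))$. The fixed point equation says that, for every $x\in I$ and $z\in\cC$,
\begin{equation}\label{e:Theta}
\Theta_t(x,z)=z_t+\int_0^t\Big[F(\Theta_s(x,z))+\int_I W(x,y)\,\big\langle\mu^y_s,\Gamma(\Theta_s(x,z),\cdot)\big\rangle\,\dd y\Big]\dd s.
\end{equation}
Since $U$ and $Z$ are independent, $\theta=\Theta(U,Z)$ solves \eqref{e:nonlin}.

Let $\theta'$ be another solution, with conditional laws $\nu^y$. Equation \eqref{e:Theta} with the given family $\nu$ in place of $\mu$ is an integral equation with bounded Lipschitz drift. Picard iteration gives it a unique solution $\Theta'\in\cX$, and $\theta'=\Theta'(U,Z)$. Then $\nu^y=\cL(\Theta'(y,Z))$ for almost every $y$, so $\Theta'$ is a fixed point of $\Phi$. Hence $\theta'=\theta$.

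Finally, for $h\in C^2(\T)$, It\^o's formula applied to $h(\Theta_t(x,Z))$ gives
\[
\langle\mu^x_t,h\rangle=\langle\bar\mu_0,h\rangle+\int_0^t\!\int_\T\Big[\tfrac12h''(\theta)+h'(\theta)\Big(F(\theta)+\int_IW(x,y)\langle\mu^y_s,\Gamma(\theta,\cdot)\rangle\,\dd y\Big)\Big]\mu^x_s(\dd\theta)\,\dd s.
\]
Integrating in $x$ yields the weak form of \eqref{e:pde}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We begin with the separation of variables.

\begin{lem}\label{l:ftc}
There is a Borel function $(u,\psi)\mapsto g_u(\psi)$ on $[-1,2\pi]\times\T$, bounded by $L$, such that every finite signed measure $m$ on $\T$ satisfies
\[
\sup_{\theta\in\T}\big|\langle m,\Gamma(\theta,\cdot)\rangle\big|\le\int_{-1}^{2\pi}|\langle m,g_u\rangle|\,\dd u .
\]
\end{lem}

\begin{proof}
For $u<0$ let $g_u(\psi)=\Gamma(0,\psi)$. For $u\ge0$ let
\[
g_u(\psi)=\limsup_{k\to\infty}\,k\big(\Gamma(u+1/k,\psi)-\Gamma(u,\psi)\big).
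\]
A Lipschitz function is the integral of its derivative, so $\Gamma(\theta,\psi)=\int_{-1}^\theta g_u(\psi)\,\dd u$ for all $\theta\in[0,2\pi)$ and all $\psi$. Integrate against $m$ and use Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
\emph{Step 1: the coupling.} Fix $\varphi\in S_I$ and put $K=W_\xi^\varphi$. The sets $A_i=\varphi^{-1}(I_i)$ partition $I$ and have measure $1/n$, and $K=\xi_{ij}$ on $A_i\times A_j$. With $\Theta$ as in \eqref{e:Theta}, define
\[
Y^x=\theta^{i,n},\qquad X^x=\Theta(x,Z^i),\qquad\text{for }x\in A_i .
\]
The interaction term in \eqref{e:particles} is then $\int_IK(x,y)\Gamma(Y^x_s,Y^y_s)\,\dd y$, and $X^x$ has law $\mu^x$. Subtracting \eqref{e:Theta} from \eqref{e:particles}, the inputs cancel and
\begin{equation}\label{e:diff}
\begin{split}
Y^x_t-X^x_t=\int_0^t\Big[&F(Y^x_s)-F(X^x_s)+\int_IW(x,y)\big(\Gamma(Y^x_s,Y^y_s)-\Gamma(X^x_s,X^y_s)\big)\dd y\\
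&+R^x_s+S^x_s\Big]\dd s,
\end{split}
\end{equation}
where
\begin{align*}
R^x_s&=\int_I(K-W)(x,y)\,\Gamma(Y^x_s,Y^y_s)\,\dd y,\\
S^x_s&=\int_IW(x,y)\Big(\Gamma(X^x_s,X^y_s)-\langle\mu^y_s,\Gamma(X^x_s,\cdot)\rangle\Big)\dd y .
\end{align*}

\emph{Step 2: the two errors.} Apply Lemma \ref{l:ftc} to $m=\int_I(K-W)(x,y)\,\delta_{Y^y_s}\,\dd y$, integrate in $x$, and use \eqref{e:cut}. Since $2\pi+1<8$, for every realization of the inputs we get
\begin{equation}\label{e:R}
\int_I|R^x_s|\,\dd x\le\int_{-1}^{2\pi}\int_I\Big|\int_I(K-W)(x,y)\,g_u(Y^y_s)\,\dd y\Big|\,\dd x\,\dd u\le32L\,\cut{K-W}.
\end{equation}

Next, let $h:I\times\cC\to[-M,M]$ be Borel. The integral $\int_{A_j}h(y,X^y)\,\dd y$ is a function of $Z^j$ alone and is bounded by $M/n$. So $\int_Ih(y,X^y)\,\dd y$ is a sum of $n$ independent terms, and its variance is at most $M^2/n$. Therefore
\begin{equation}\label{e:var}
\bE\,\Big|\int_I\big(h(y,X^y)-\bE\,h(y,X^y)\big)\dd y\Big|\le Mn^{-1/2}.
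\end{equation}
Apply Lemma \ref{l:ftc} to $m=\int_IW(x,y)(\delta_{X^y_s}-\mu^y_s)\,\dd y$, and then \eqref{e:var} to $h(y,w)=W(x,y)g_u(w_s)$. For every $x$ and $s$,
\begin{equation}\label{e:S}
\bE|S^x_s|\le\int_{-1}^{2\pi}\bE\,\Big|\int_IW(x,y)\big(g_u(X^y_s)-\bE\,g_u(X^y_s)\big)\dd y\Big|\,\dd u\le8Ln^{-1/2}.
\end{equation}
The lemma bounds a supremum over $\theta$, so the dependence between $X^x$ and the $X^y$ plays no role here.

\emph{Step 3: Gronwall's lemma.} Let $\Delta(t)=\bE\int_I\sup_{s\le t}|Y^x_s-X^x_s|\,\dd x$, which is finite because both drifts are bounded. As $|W|\le1$, the terms of the integrand in \eqref{e:diff} other than $R^x_s$ and $S^x_s$ are together bounded in absolute value by
\[
2L|Y^x_s-X^x_s|+L\int_I|Y^y_s-X^y_s|\,\dd y .
\]
With \eqref{e:R} and \eqref{e:S}, this gives
\[
\Delta(t)\le3L\int_0^t\Delta(s)\,\dd s+32LT\big(\cut{K-W}+n^{-1/2}\big).
\]
Hence $\Delta(T)\le(C-1)\big(\cut{K-W}+n^{-1/2}\big)$.

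Now let $f\in\Lip$. We have $\langle\mu^n,f\rangle=\int_If(Y^x)\,\dd x$ and $\langle\bar\mu^W,f\rangle=\int_I\bE f(X^x)\,\dd x$. Replacing $f(Y^x)$ by $f(X^x)$ and using \eqref{e:var} once more,
\[
\bE\,\big|\langle\mu^n-\bar\mu^W,f\rangle\big|\le\Delta(T)+n^{-1/2}\le C\big(\cut{W_\xi^\varphi-W}+n^{-1/2}\big).
\]
The left side does not involve $\varphi$. Taking the infimum over $\varphi\in S_I$ proves \eqref{e:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:D} and Proposition \ref{p:key}, for all deterministic $\xi$ and $W$,
\begin{equation}\label{e:quenched}
\bE\,D(\mu^n,\bar\mu^W)\le C\big(\delta_\square(\xi,W)+n^{-1/2}\big).
\end{equation}

Let $W,V\in\cW_0$, and let $\zeta^{(n)}_{ij}$ be the average of $W$ over $I_i\times I_j$. Then $W_{\zeta^{(n)}}\to W$ in $L^1(I^2)$: this is clear for continuous functions, which are dense, and averaging does not increase the $L^1$ norm. So $\delta_\square(\zeta^{(n)},W)\to0$. Apply \eqref{e:quenched} twice to the particle system on $\zeta^{(n)}$, once with $W$ and once with $V$. By the triangle inequality,
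\[
D(\bar\mu^W,\bar\mu^V)\le C\big(\delta_\square(\zeta^{(n)},W)+\delta_\square(\zeta^{(n)},V)+2n^{-1/2}\big)\longrightarrow C\,\delta_\square(W,V).
\]
This is \eqref{e:stab}. In particular, $W\mapsto\bar\mu^W$ is well defined and continuous on $\widetilde\cW_0$. For random $W$, the measure $\bar\mu^W$ is thus a random variable depending only on $W$, and its realizations solve \eqref{e:pde} by Theorem \ref{t:nonlin}.

Finally, let $\xi^{(n)}$ and $W$ be as in the statement. The inputs are independent of the graphs, and hence also of their limit $W$. We may therefore apply \eqref{e:quenched} to each realization of $(\xi^{(n)},W)$ and integrate. Since $D\le1$,
\[
\bbE\,\bE\,D(\mu^n,\bar\mu^W)\le\bbE\Big[\min\Big\{1,\;C\big(\delta_\square(\xi^{(n)},W)+n^{-1/2}\big)\Big\}\Big].
\]
The right side tends to zero by bounded convergence, which proves the theorem.
\end{proof}

\end{document}
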